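# The Brown–Ismail inverse of the Askey–Wilson operator by cancellation in pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Ismail showed that convolution with $\vartheta_4'/\vartheta_4$ gives a right inverse of the Askey–Wilson operator. We prove this directly from the series defining $\vartheta_4$. The proof reduces to one sum whose terms cancel in pairs. It needs no product formula, no contour integral and no prior knowledge of the zeros of $\vartheta_4$. We also give a short proof of their pointwise inversion theorem, including the endpoints.

## 1. The theorem

Let $0<|q|<1$, fix a square root $s=\sqrt q$, and put
$$d_k=s^{-k}-s^k\qquad(k\in\mathbb Z).$$
Then $d_{-k}=-d_k$, and $|1/d_k|\le |s|^{|k|}/(1-|q|)$ for $k\neq0$.

Let $H_\pm=L^2([-1,1],(1-x^2)^{\pm1/2}dx)$. The Chebyshev polynomials $T_n(\cos\theta)=\cos n\theta$, $n\ge0$, form an orthogonal basis of $H_-$. The polynomials $U_{n-1}(\cos\theta)=\sin n\theta/\sin\theta$, $n\ge1$, form one of $H_+$. For $g\in H_+$ we have $g=\sum_{n\ge1}g_nU_{n-1}$, where
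$$g_n=\frac1\pi\int_{-\pi}^{\pi}g(\cos\phi)\sin\phi\,\sin n\phi\,d\phi,\qquad \|g\|^2=\frac\pi2\sum_{n\ge1}|g_n|^2. \tag{1}$$

With $\breve f(z)=f((z+z^{-1})/2)$, the Askey–Wilson operator [2] is
$$(\mathcal D_qf)(\cos\theta)=\frac{\breve f(se^{i\theta})-\breve f(s^{-1}e^{i\theta})}{i(s-s^{-1})\sin\theta}. \tag{2}$$
It annihilates constants and sends $T_n$ to $(d_n/d_1)U_{n-1}$. Following [3, Definition 1.1], call $f=\sum_{n\ge0} f_nT_n\in H_-$ *$q$-differentiable* if $\sum|d_nf_n|^2<\infty$. For such $f$ define
$$\mathcal D_qf=\sum_{n\ge1}\frac{d_n}{d_1}f_nU_{n-1}\in H_+. \tag{3}$$
Finally, let $\vartheta_4(z)=\vartheta_4(z,s)=\sum_{n\in\mathbb Z}(-1)^ns^{n^2}e^{2inz}$.

**Theorem 1** (Brown–Ismail [3, Theorem 2.1]). *The formula*
$$(Jg)(\cos\theta)=\frac{1-q}{4\pi\sqrt q}\int_{-\pi}^{\pi}\frac{\vartheta_4'}{\vartheta_4}\Big(\frac{\phi-\theta}{2}\Big)\,g(\cos\phi)\sin\phi\,d\phi \tag{4}$$
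*defines a bounded injective operator $J:H_+\to H_-$. For every $g\in H_+$, the function $Jg$ is $q$-differentiable and $\mathcal D_qJg=g$.*

*A sign correction.* Formula (2.9) in the arXiv version of [3] has $\theta-\phi$ in place of $\phi-\theta$. Since $\vartheta_4'/\vartheta_4$ is odd, that formula defines $-J$; for example, it sends $1$ to $-x$. The sign in (4) agrees with the derivation (2.3)–(2.6) in [3].

## 2. Previous proofs and what is new

The simplest proof I know of in the literature is the original one. It quotes the classical expansion
$$\frac{\vartheta_4'}{\vartheta_4}\Big(\frac t2\Big)=4\sum_{n\ge1}\frac{\sin nt}{d_n} \tag{5}$$
from an exercise in Whittaker and Watson [11, p. 489], and integrates term by term.

This quotation contains the whole difficulty. Replace the kernel in (4) by any odd, continuous, $2\pi$-periodic function of $\phi-\theta$, with sine coefficients $c_n$. The resulting operator sends $U_{n-1}$ to $\frac14d_1c_nT_n$, so it is a right inverse exactly when $c_n=4/d_n$. Thus Theorem 1 is equivalent to (5). One also has to know that $\vartheta_4$ has no real zeros. There are two standard ways to supply these facts.

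* **Products.** Prove Jacobi's triple product identity, for instance from two identities of Euler as in [1]. Read off the zeros, differentiate the product logarithmically, expand each term in a geometric series, and rearrange the double series.
* **Residues.** Establish the quasi-periodicity of $\vartheta_4$. Use the argument principle to show that it has exactly one zero in a period parallelogram, and locate that zero. Then find the Fourier coefficients of $\vartheta_4'/\vartheta_4$ by a second contour integration.

Ismail [5] later used Fourier series to treat the analogous operator on the circle. The papers [6, 7, 8] study other right inverses and their fractional powers, with kernels built from infinite products.

**What is new** is a proof that replaces either chain of arguments by the single line (6) below. We write down the kernel $K$ that a right inverse must have, and check that the theta series solves $A'=KA$. This one equation both identifies the kernel and shows that its denominator never vanishes. Apart from the Chebyshev expansions needed to state the theorem, the proof uses only absolutely convergent series and the solution of a first-order linear differential equation. It applies unchanged to complex $q$.

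The identity (5) is classical, and the final termwise integration is the same as in [3]. The devices used also have precedents. Comparing coefficients in a logarithmic derivative is an old method; in a similar spirit, Wilf [12] proves the triple product by reducing it to a proposition of elementary number theory. Cancelling a denominator by taking a difference is the mechanism behind the shift equation for Appell–Lerch sums (see [4]). I have not found the present argument in the literature on the Askey–Wilson operator. It uses none of the results just cited.

## 3. Proof of Theorem 1

For real $t$ put
$$A(t)=\vartheta_4(t/2)=\sum_{n\in\mathbb Z}a_ne^{int},\qquad a_n=(-1)^ns^{n^2},$$
$$K(t)=2\sum_{k\ge1}\frac{\sin kt}{d_k}=i\sum_{k\ne0}\frac{e^{-ikt}}{d_k}.$$
The coefficients of both series decay at least geometrically, so we may multiply, differentiate and integrate them term by term. The coefficient of $e^{int}$ in $KA$ is
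$$i\sum_{k\neq0}\frac{a_{n+k}}{d_k}=ia_nS_n,\qquad\text{where}\quad S_n=\sum_{k\ne0}\frac{(-1)^ks^{k^2+2nk}}{d_k}.$$

We have $S_0=0$, because the terms $k$ and $-k$ cancel. Since $s^{2k}-1=-s^kd_k$,
$$S_{n+1}-S_n=-\sum_{k\ne0}(-1)^ks^{k(k+2n+1)}=1-\sum_{k\in\mathbb Z}(-1)^ks^{k(k+2n+1)}=1. \tag{6}$$
The last sum vanishes because the terms $k$ and $-k-2n-1$ have the same exponent and opposite signs.

Hence $S_n=n$ for all $n\in\mathbb Z$. This says that $KA=A'$, so
$$A(t)=A(0)\exp\int_0^tK(u)\,du.$$
The mean value of $A$ is $a_0=1$, so $A(0)\neq0$ and $A$ never vanishes. Therefore the kernel in (4) is well defined, and it equals $2A'/A=2K$ evaluated at $\phi-\theta$.

Now let $g\in H_+$. The function $g(\cos\phi)\sin\phi$ is integrable and odd, so its integral against each $\cos n\phi$ is zero. Using $(1-q)/\sqrt q=d_1$ and (1), we get
$$(Jg)(\cos\theta)=\sum_{n\ge1}\frac{d_1}{\pi d_n}\int_{-\pi}^{\pi}\sin n(\phi-\theta)\,g(\cos\phi)\sin\phi\,d\phi=\sum_{n\ge1}\frac{d_1}{d_n}\,g_nT_n(\cos\theta). \tag{7}$$
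The sequence $d_1/d_n$ is bounded, so $J:H_+\to H_-$ is bounded. The coefficients $f_n=d_1g_n/d_n$ of $Jg$ satisfy $\sum|d_nf_n|^2=|d_1|^2\sum|g_n|^2<\infty$. Thus $Jg$ is $q$-differentiable, and (3) gives
$$\mathcal D_qJg=\sum_{n\ge1}g_nU_{n-1}=g.$$
In particular $J$ is injective. ∎

Formulas (3) and (7) also give $J\mathcal D_qf=f-f_0$ for every $q$-differentiable $f$.

## 4. The pointwise version

The proof of the main theorem is complete. Brown and Ismail also give a companion result for the literal difference quotient (2), for $g$ continuous apart from finitely many jumps [3, Theorem 2.2]. They split the kernel into a Poisson kernel and a remainder, and quote the boundary theorem for Poisson integrals. That argument divides by $\sin\theta$, so as written it covers $-1<x<1$.

The proof below needs no splitting and includes the endpoints. It shows that $\mathcal D_pJ$ preserves positivity, and concludes with Korovkin's comparison with a parabola [9]. Korovkin's method is applied to related operators in [7].

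**Theorem 2.** *Let $0<q<1$, and let $g$ be bounded and measurable on $[-1,1]$. For $q<p<1$, define $\mathcal D_pJg$ by applying (2), with $\sqrt p$ in place of $s$, to the analytic continuation of $Jg$. At $x=\pm1$ define it by continuity. Then*
$$\lim_{p\to q^+}(\mathcal D_pJg)(x)=g(x)$$
*at every point $x\in[-1,1]$ where $g$ is continuous.*

*Proof.* Write $\sqrt p=e^{-a}$ and $\sqrt q=e^{-b}$, so that $0<a<b$ and $d_n=2\sinh nb$. The last series in (7) converges locally uniformly for $|\operatorname{Im}\theta|<b$. It gives the analytic continuation, and we may apply (2) to it term by term:
$$L_pg:=\mathcal D_pJg=\frac{\sinh b}{\sinh a}\sum_{n\ge1}\frac{\sinh na}{\sinh nb}\,g_nU_{n-1}. \tag{8}$$
Since $|U_{n-1}|\le n$ on $[-1,1]$, this series converges uniformly there, and $L_p:H_+\to C[-1,1]$ is bounded. Also $L_p1=1$. For a polynomial $P$ the sum (8) is finite, so $L_pP\to P$ as $p\to q^+$.

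We claim that $g\ge0$ implies $L_pg\ge0$. Nonnegative polynomials are dense among the nonnegative elements of $H_+$, so we may assume that $g$ is a polynomial. The finite sum
$$u(\theta,y)=\sum_{n\geq1} g_n\frac{\sinh ny}{\sinh nb}\sin n\theta$$
is harmonic on the rectangle $[0,\pi]\times[0,b]$. It equals $g(\cos\theta)\sin\theta\ge0$ on the side $y=b$ and vanishes on the other three sides. By the maximum principle, $u(\theta,a)\ge0$. By (8), $L_pg\ge0$ on $(-1,1)$, and hence on $[-1,1]$.

Now let $g$ be bounded and continuous at $x$. We may assume that $g$ is real. Given $\varepsilon>0$, choose $M$ such that
$$|g(y)-g(x)|\le P(y):=\varepsilon+M(y-x)^2\qquad(-1\le y\le1).$$
Positivity and $L_p1=1$ give
$$|(L_pg)(x)-g(x)|\le(L_pP)(x).$$
The right side tends to $P(x)=\varepsilon$ as $p\to q^+$, and $\varepsilon$ was arbitrary. ∎

**Remark (the conformal map).** For completeness we record how the observation in [3, §3] follows from (7). It is not part of either theorem, and no simplification of it is claimed. Let $0<q<1$. By (7), the kernel of $J$ with respect to $\sqrt{1-y^2}\,dy$ is
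$$F(x,y)=\frac{2d_1}{\pi}\sum_{n\ge1}\frac{T_n(x)U_{n-1}(y)}{d_n}.$$
The interior of the ellipse with foci $\pm1$ whose semi-axes sum to $\sqrt\rho$ has Bergman kernel
$$B(x,y)=\frac4\pi\sum_{n\ge1}\frac{nU_{n-1}(x)\overline{U_{n-1}(y)}}{\rho^n-\rho^{-n}},$$
and any primitive of $B(\cdot,y)$ maps it conformally onto a disc [10, Chapter V]. Take $\rho=q^{-1/2}$ and $y\in[-1,1]$. Since $T_n'=nU_{n-1}$, we have $\partial_xF=\frac12d_1B$, so $F(\cdot,y)$ is such a map.
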